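\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\partial}
\newcommand{\ee}{\mathbf e}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Cur}{\operatorname{Cur}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
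\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\bW}{\overline W}
\newcommand{\bS}{\overline S}
\newcommand{\bK}{\overline K}
\newcommand{\bE}{\overline E}

\title[Eigenvector algebras and the Kac--van de Leur conjecture]
{Eigenvector algebras and a short proof of the Kac--van de Leur conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B65; Secondary 17B68, 17B69}
\keywords{Superconformal algebra, Lie conformal superalgebra,
annihilation algebra, linearly compact Lie superalgebra}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Chen, Liu, and Yang that a simple
superconformal Lie superalgebra belongs to the Witt, special, or contact
series or is the Cheng--Kac algebra. Nonintegral weights are allowed.
The proof uses $\ad L_0$, in place of $\ad L_{-1}$, as the translation
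operator. With this choice Billig's local fields generate a finite
conformal superalgebra for an elementary reason, and logarithmic fields
never appear. The given algebra becomes an algebra of joint eigenvectors
inside a simple linearly compact Lie superalgebra, and a single normal
form theorem then serves for all four families.
\end{abstract}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}\label{sec:intro}
Kac and van de Leur conjectured that every simple superconformal algebra
is an algebra of Witt, special, or contact vector fields on a supercircle
\cite{KvdL}. One exceptional algebra had to be added later
\cite{ChengKac}. Fattori and Kac classified the finite simple Lie
conformal superalgebras \cite{FK}, and Billig showed that a simple
superconformal algebra is spanned by the coefficients of finitely many
local distributions \cite{Billig}. It remained to obtain a \emph{finite}
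conformal superalgebra from these distributions and to identify its
twisted forms. Chen, Liu, and Yang recently did both, and so proved the
conjecture \cite[Theorem~1.2]{CLY}.

Their argument takes $\ad L_{-1}$ as the translation. Billig's
distributions need not be covariant for this operator. To repair this,
they construct a nilpotent derivation, pass to logarithmic fields, prove
that the derivation is inner, and remove the logarithms again. We observe
that homogeneous distributions are automatically covariant for $\ad L_0$,
and we build the conformal superalgebra on that operator. All of these
steps then become unnecessary.

We work over $\C$. Subalgebras, ideals, and homomorphisms are compatible
with parity. The derived algebra of $\g$ is $\g'$ and its center is
$Z(\g)$. An operator is called \emph{semisimple} if it is annihilated by
a polynomial with simple roots. We abbreviate
\[
 \ee(k)=e^{-2\pi ik}.
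\]

\begin{definition}[{\cite[Definition~2.1]{Billig}}]\label{def:sca}
A Lie superalgebra $L$ is \emph{superconformal} if it contains linearly
independent even elements $L_n$, $n\in\Z$, with
$[L_m,L_n]=(m-n)L_{m+n}$, and
\[
 L=\bigoplus_{k\in\C}L[k],\qquad L[k]=\{v\in L:[L_0,v]=-kv\},
\]
where the numbers $\dim L[k]$ have a common finite bound and vanish
outside finitely many cosets of $\Z$.
\end{definition}

For Lie conformal superalgebras we follow \cite{FK}. Thus
$[a_\lambda b]=\sum_j\frac{\lambda^j}{j!}a_{(j)}b$, the derived algebra
is the span of all products $a_{(j)}b$, and \emph{finite} means finitely
generated over $\C[\dd]$. Let $\tau$ be a semisimple automorphism of such
an algebra $M$. The Lie superalgebra $\Alg(M,\tau)$ is spanned by symbols
$a[m]$, defined when $\tau a=\ee(m)a$ and linear in $a$, with
\begin{equation}\label{eq:alg}
 (\dd a)[m]=-m\,a[m-1],\qquad
 [a[m],b[n]]=\sum_{j\ge0}\binom mj(a_{(j)}b)[m+n-j].
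\end{equation}

The algebras in the classification are as follows. The Witt algebra
$W(1,N)$ consists of all derivations of
$\C[t,t^{-1}]\otimes\Lambda(\eta_1,\dots,\eta_N)$. The divergence of
$X=f\dd_t+\sum g_i\dd_{\eta_i}$ is
$\diver X=\dd_tf+\sum(-1)^{p(g_i)}\dd_{\eta_i}g_i$, where $p(\cdot)$ is
the parity. For $B\in\C$ put
\[
 \mathfrak S_B=\{X\in W(1,N):\diver X+Bt^{-1}X(t)=0\},\qquad
 S'_B(1,N)=\mathfrak S_B'.
\]
The group $\OO_N(\C)$ acts on the contact conformal superalgebra $K_N$.
Let $\rho_0$ be its identity element and $\rho_1$ a reflection. We write
$\mathfrak K_N^\epsilon$ for $\Alg(K_N,\rho_\epsilon)$ modulo its center,
except that for $N=4$ the derived algebra $K_4'$ replaces $K_4$. Finally,
$CK(6)=\Alg(CK_6,\id)$.

\begin{theorem}\label{thm:main}
Every simple superconformal Lie superalgebra is isomorphic to one of
\[
\begin{gathered}
 W(1,N)\ \ (N\ge0),\qquad S'_B(1,N)\ \ (N\ge2,\ B\in\C),\\
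 \mathfrak K_N^\epsilon\ \ (N\ge1,\ \epsilon=0,1),\qquad CK(6).
\end{gathered}
\]
\end{theorem}

This is \cite[Theorem~1.2]{CLY}, with the same hypotheses and the same
list. As there, the list has repetitions and the isomorphism may move the
elements $L_n$. The results of \cite{CLY} on commutator growth are
independent of this theorem and are not treated here.

The proof quotes three published results, each stated where it is needed:
Billig's locality theorem (Theorem~\ref{thm:billig}), the Fattori--Kac
classification (Theorem~\ref{thm:FK}), and the description by Cantarini
and Kac of the automorphisms of simple linearly compact Lie superalgebras
(Theorem~\ref{thm:CK}). The proof in \cite{CLY} rests on the same three
papers, among others. No result of \cite{CLY} is used.

\medskip\noindent\textbf{Outline of the proof.}
Section~\ref{sec:model} constructs a conformal superalgebra of fields with
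$\dd=\ad L_0$. It embeds in a free module over a polynomial ring, so it is
free, and its rank is bounded by the weight multiplicities.
Section~\ref{sec:eigen} maps $L$ into the annihilation algebra $\g$ of a
simple quotient. Apart from a small correction in type $K_4'$, the image is
\[
 \E(\g;D,\mu)=\bigoplus_{k\in\C}\{v\in\g:[D,v]=kv,\ \mu v=\ee(k)v\}
\]
for an element $D$ and an automorphism $\mu$. Section~\ref{sec:normal}
conjugates $(D,\mu)$ to a pair in which $D=\dd_x$ and $\mu$ preserves a
standard grading. Sections~\ref{sec:WS} and~\ref{sec:K} compute $\E$ for
these pairs, and Section~\ref{sec:end} collects the cases.

Several ideas are borrowed. The route from locality through finite
conformal superalgebras to twisted forms was proposed in \cite{Billig} and
carried out in \cite{CLY}, where a cyclic orbit of simple algebras also
occurs. Trading $L_{-1}$ for $L_0$ is the passage from the plane to the
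cylinder, familiar for vertex algebras from the work of Zhu \cite{Zhu} and
Li \cite{Li}. Lemma~\ref{lem:straight} is an equivariant form of
\cite[Proposition~2.13]{FK}, and \eqref{eq:flow} is the spectral flow of
\cite{SS}. The substitution in Section~\ref{sec:WS}, the reduction of an
orthogonal twist to a reflection, and the description of the central mode
of $K_4'$ have counterparts in \cite[Sections~7--9]{CLY}. The new points
are the finiteness argument of Lemma~\ref{lem:finite} and the description
of $L$ by a pair $(D,\mu)$.

\section{The finite conformal model}\label{sec:model}
From now on $L$ is a simple superconformal Lie superalgebra. In
particular, $L'=L$ and $Z(L)=0$.

\subsection{Local fields}
We view a class $\beta\in\C/\Z$ as a subset of $\C$. A \emph{field of
degree $\beta$} is a family $a=(a_k)_{k\in\beta}$ with $a_k\in L[k]$. The
$a_k$ are its \emph{modes}, and $a$ is even or odd if all its modes are.
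Fields $a,b$ of degrees $\beta,\gamma$ are \emph{local} if there is an $n$
such that, for every $k\in\beta+\gamma$, the function
\[
 \beta\longrightarrow L[k],\qquad p\longmapsto[a_p,b_{k-p}],
\]
has zero $n$th difference, that is, is a polynomial of degree less than
$n$. For the series $a(z)=\sum a_kz^{-k}$ and $b(w)=\sum b_kw^{-k}$ this is
the usual condition $(z-w)^n[a(z),b(w)]=0$; see
\cite[Lemmas~3.2 and~3.3(a)]{Billig}.

\begin{theorem}[{\cite[Lemma~2.6(b) and Theorem~2.7]{Billig}}]
\label{thm:billig}
There is a finite set $F$ of fields, each even or odd, such that any two
members of $F$, equal or not, are local, and the modes of the members of
$F$ span $L$.
\end{theorem}

Billig's homogeneous distributions agree with our series $a(z)$ up to a
power of $z$, which has no effect on locality. They have definite parity
when the basis in \cite[Section~4]{Billig} is chosen to respect parity.

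For local fields $a,b$ we define fields $\dd a$ and $a_{(j)}b$ by
\begin{equation}\label{eq:ops}
 (\dd a)_k=[L_0,a_k]=-ka_k,\qquad
 [a_p,b_q]=\sum_{j\ge0}\frac{p^j}{j!}\,(a_{(j)}b)_{p+q}.
\end{equation}
In other words, $(a_{(j)}b)_k$ is the $j$th derivative at $0$ of the
polynomial $p\mapsto[a_p,b_{k-p}]$. The second formula says that the field
$[a_\lambda b]|_{\lambda=p}$ has modes $[a_p,b_q]$.

\begin{lemma}\label{lem:closure}
Under the operations \eqref{eq:ops}, the set $F$ generates a Lie conformal
superalgebra $C_F=\bigoplus_{\beta}C_F^\beta$, where $C_F^\beta$ consists
of fields of degree $\beta$ and all these fields are pairwise local.
\end{lemma}
\begin{proof}
Locality survives linear combinations and $\dd$. For products we repeat
the proof of Dong's lemma. Let $a,b,c$ be pairwise local fields of
definite parity, with a common bound $n$, and put
$f(p,q,l)=[[a_p,b_q],c_l]$. Let $X$ and $Y$ shift the argument by
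$(1,-1,0)$ and $(0,1,-1)$. Locality of $a,b$ gives $(X-1)^nf=0$. Since
$f=[a_p,[b_q,c_l]]\pm[b_q,[a_p,c_l]]$, the other two localities give
$(Y-1)^n(XY-1)^nf=0$. Now $Y-1=(XY-1)-(X-1)Y$, so $(Y-1)^{3n}f=0$. Hence
$[a_\lambda b]|_{\lambda=p}$ is local with $c$ for each $p$. By
interpolation in $p$, so is every $a_{(j)}b$. Induction shows that all
fields generated by $F$ are pairwise local.

The conformal axioms are polynomial identities. It is enough to test them
mode by mode, with each variable ranging over the degree of the
corresponding field. On the mode of index $p+q$ the operator $\dd$ acts as
$-p-q$, so at $\lambda=p$ we have $\dd+\lambda=-q$. By \eqref{eq:ops},
sesquilinearity then becomes bilinearity of the bracket of $L$, and the
other two axioms become its skew-symmetry and Jacobi identity.
\end{proof}

\subsection{Finite generation}
\begin{lemma}\label{lem:finite}
The $\C[\dd]$-module $C_F$ is free of finite rank.
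\end{lemma}
\begin{proof}
Only finitely many $C_F^\beta$ are nonzero, so we may fix $\beta$. Define
\[
 \Phi:C_F^\beta\longrightarrow C_F^{\oplus F}\otimes_\C\C[\lambda],
 \qquad \Phi(a)=([a_\lambda b])_{b\in F}.
\]
Then $\Phi(\dd a)=-\lambda\Phi(a)$. For $p\in\beta$, the value of
$\Phi(a)$ at $\lambda=p$ vanishes exactly when $a_p$ commutes with all
modes of $F$. As these span $L$ and $Z(L)=0$,
\begin{equation}\label{eq:detect}
 \Phi(a)|_{\lambda=p}=0\quad\Longleftrightarrow\quad a_p=0.
\end{equation}
In particular $\Phi$ is injective. Its target is a free module over the
principal ideal domain $\C[\lambda]$, so $C_F^\beta$ is free over
$\C[\dd]$.

Let $a^1,\dots,a^n\in C_F^\beta$ be independent over $\C[\dd]$. Their
images are independent over $\C[\lambda]$, so some $n\times n$ minor of
their coordinates is a nonzero polynomial. Choose $p\in\beta$ which is not
a root of it. By \eqref{eq:detect}, the vectors $a^1_p,\dots,a^n_p$ are
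linearly independent in $L[p]$. Thus $n$ is at most the bound on the
weight multiplicities.
\end{proof}

A \emph{model} of $L$ is a subalgebra $C=\bigoplus_\beta C^\beta$ of
$C_F$, with $C^\beta\subseteq C_F^\beta$, whose modes span $L$. Every model
is finite, and $L[p]=\{a_p:a\in C^{p+\Z}\}$.

We shall use the fact that torsion elements of a conformal superalgebra
are central \cite{DK}: if $f(\dd)a=0$, then $f(-\lambda)[a_\lambda b]=0$.
It shows in particular that a finite simple algebra is free of positive
rank.

\begin{proposition}\label{prop:perfect}
The algebra $L$ has a model equal to its own derived algebra.
\end{proposition}
\begin{proof}
Let $C^{(n)}$ be the derived series of $C_F$. By \eqref{eq:ops} and
$L'=L$, each $C^{(n)}$ is a model. The ranks are nonincreasing, so
$C^{(n)}$ and $C^{(n+2)}$ have the same rank for some $n$. The quotient
$C^{(n)}/C^{(n+2)}$ is then torsion, hence abelian. Therefore
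$C^{(n+1)}=C^{(n+2)}$.
\end{proof}

\subsection{A simple quotient}
Fix a model $C$ as in Proposition~\ref{prop:perfect}.

\begin{proposition}\label{prop:quotient}
There are a homomorphism $\pi$ of $C$ onto a finite simple Lie conformal
superalgebra $M$, a semisimple automorphism $\mu$ of $M$, and an integer
$r\ge1$ such that
\begin{equation}\label{eq:image}
 \pi(C^{p+\Z})=\{v\in M:\mu v=\ee(rp)v\}\qquad(p\in\C).
\end{equation}
\end{proposition}
\begin{proof}
Since $C$ is a nonzero Noetherian $\C[\dd]$-module, it has a maximal
proper ideal $P$. The quotient $M=C/P$ is perfect, hence simple. Let $\pi$
be the quotient map, and let $\sigma$ be the automorphism of $C$ acting on
$C^\beta$ by $\ee(\beta)$.

If $P_1,\dots,P_n$ are distinct ideals of the form $\sigma^jP$, then
$C\to\bigoplus_iC/P_i$ is onto. Indeed, each $P_j$ with $j\ne i$ maps onto
the perfect algebra $C/P_i$. Iterated products with one factor from each
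such $P_j$ therefore span $C/P_i$, and they lie in $\bigcap_{j\ne i}P_j$.
It follows that $n$ is at most the rank of $C$. So the $\sigma$-orbit of
$P$ has a finite length $r$, and $\sigma^r$ induces a semisimple
automorphism $\mu$ of $M$.

The inclusion $\subseteq$ in \eqref{eq:image} is clear. Conversely, let
$\zeta=\ee(p)$ and $\mu v=\zeta^rv$. Choose $a\in\bigcap_{0<j<r}\sigma^jP$
with $\pi a=v$, and write $a=\sum_\beta a^\beta$ with
$a^\beta\in C^\beta$. Then $\pi(\sigma^ja)$ equals $\zeta^jv$ if $r$
divides $j$, and is zero otherwise. That is,
\[
 \sum_\beta\ee(\beta)^j\,\pi(a^\beta)
 =\frac1r\sum_{\omega^r=1}(\omega\zeta)^j\,v\qquad(j\in\Z).
\]
Distinct geometric progressions are linearly independent. Comparing the
coefficients of $\zeta^j$ gives $v=r\,\pi(a^{p+\Z})$.
\end{proof}

\section{Eigenvector algebras}\label{sec:eigen}
\subsection{Annihilation algebras}
Let $M=\C[\dd]\otimes A$ be a Lie conformal superalgebra with
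$\dim A<\infty$. Its \emph{annihilation algebra} $\A(M)$ is the quotient of
$M\otimes\C[[x]]$ by the relations $\dd a\otimes f=-a\otimes f'$, with
\begin{equation}\label{eq:ann}
 [a\otimes f,b\otimes g]=\sum_{j\ge0}\frac1{j!}\,a_{(j)}b\otimes f^{(j)}g.
\end{equation}
As a topological vector space, $\A(M)=A\otimes\C[[x]]$. Automorphisms of
$M$ act continuously on $\A(M)$ through the first factor.

Let $\bW(1,N)$ be the Lie superalgebra of continuous derivations of
$\mathcal O=\C[[x]]\otimes\Lambda(\xi_1,\dots,\xi_N)$. It contains the
algebra $\bS(1,N)$ of fields of divergence zero and the contact algebra
$\bK(1,N)$, and $\bK(1,6)$ contains the exceptional algebra $\bE(1,6)$.
Consider the list
\begin{equation}\label{eq:list}
 \bW(1,N)\ (N\ne1),\quad \bS(1,N)'\ (N\ge2),\quad
 \bK(1,N)\ (N\ge1),\quad \bE(1,6).
\end{equation}
The omitted algebras $\bW(1,1)$ and $\bK(1,0)$ are isomorphic to
$\bK(1,2)$ and $\bW(1,0)$.

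\begin{theorem}[{\cite[Theorems~1.1 and~2.11, Section~3.2]{FK}}]
\label{thm:FK}
The algebras \eqref{eq:list} are simple. They are the annihilation
algebras of $W_N$, $S_{N,0}$, $K_N$, and $CK_6$, respectively, and under
these identifications $d/dx=\ad\dd_x$. For a finite simple Lie conformal
superalgebra $M$, one of the following holds:
\begin{enumerate}
\item $M$ is the current algebra $\Cur\mathfrak s$ of a
finite-dimensional simple Lie superalgebra;
\item $\A(M)$ is topologically isomorphic to an algebra in \eqref{eq:list};
\item $M\simeq K_4'$, and $\A(M)$ is a central extension of $\bK(1,4)$
with one-dimensional kernel.
\end{enumerate}
\end{theorem}

\subsection{The embedding}
\begin{definition}
Let $\g$ be a Lie superalgebra, $D\in\g$ an even element, and $\mu$ an
automorphism fixing $D$. The \emph{eigenvector algebra} of $(D,\mu)$ is
the subalgebra
\[
 \E(\g;D,\mu)=\bigoplus_{k\in\C}\E_k,\qquad
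 \E_k=\{v\in\g:[D,v]=kv,\ \mu v=\ee(k)v\}.
\]
For $\g$ in \eqref{eq:list}, the pair is \emph{admissible} if $\ad D$ is
surjective and $\mu$ is continuous and semisimple.
\end{definition}

An automorphism $\phi$ of $\g$ maps $\E(\g;D,\mu)$ onto
$\E(\g;\phi D,\phi\mu\phi^{-1})$. We call two pairs \emph{conjugate} if
they are related in this way by a continuous $\phi$.

\begin{theorem}\label{thm:embed}
There are an algebra $\g$ in \eqref{eq:list} and an admissible pair
$(D,\mu)$ such that $L\simeq\E(\g;D,\mu)'$. If $\g\ne\bK(1,4)$, then also
$L\simeq\E(\g;D,\mu)$.
\end{theorem}
\begin{proof}
Take $\pi$, $M$, $\mu$, $r$ from Proposition~\ref{prop:quotient}. Write
$L_0=s_0$ with $s\in C^{\Z}$ even. By \eqref{eq:ops}, $s_{(0)}b=\dd b$ for
all $b\in C$. Thus $\pi(s)_{(0)}=\dd$ on $M$. This rules out
$M=\Cur\mathfrak s$, where all zeroth products preserve the constant
subspace $\mathfrak s$. By Theorem~\ref{thm:FK}, the quotient
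$\g=\A(M)/Z(\A(M))$ belongs to \eqref{eq:list}, and the center is zero
unless $\g=\bK(1,4)$.

Put $\widetilde D=-r\,\pi(s)\otimes1$. This element is fixed by $\mu$, and
$\ad\widetilde D=r\,d/dx$ by \eqref{eq:ann}. Its image $D\in\g$ therefore
forms an admissible pair with the automorphism induced by $\mu$.

Define $\iota:L\to\g$ by
\[
 \iota(a_p)=\pi(a)\otimes e^{px}\bmod Z(\A(M))\qquad(a\in C^{p+\Z}).
\]
For $b\in C$ and $g\in\C[[x]]$, formula \eqref{eq:ann} gives
\[
 [\pi(a)\otimes e^{px},\pi(b)\otimes g]
 =\pi\bigl([a_\lambda b]|_{\lambda=p}\bigr)\otimes e^{px}g.
\]
If $a_p=0$, the right side vanishes by \eqref{eq:ops}, so $\iota$ is well
defined. Taking $g=e^{qx}$ shows that $\iota$ is a homomorphism. Since
$\iota(L_0)=-D/r\ne0$ and $L$ is simple, $\iota$ is injective.

The eigenspaces of $\mu$ in $M$ are free $\C[\dd]$-modules, so we may
write $M=\C[\dd]\otimes A$ with $\mu A=A$. The eigenspace of
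$\ad\widetilde D$ with eigenvalue $rp$ is $A\otimes e^{px}$. Hence
$\widetilde\E=\E(\A(M);\widetilde D,\mu)$ is the span of the elements
$v\otimes e^{px}$ with $v\in M$ and $\mu v=\ee(rp)v$. By \eqref{eq:image},
$\iota(L)$ is the image of $\widetilde\E$ in $\E=\E(\g;D,\mu)$. When
$Z(\A(M))=0$, this says that $\iota(L)=\E$.

In general, lift $u\in\E_k$ and $v\in\E_l$ to
$\tilde u,\tilde v\in\A(M)$. The lifts satisfy the two eigenvalue
equations up to central terms, so
$[\tilde u,\tilde v]\in\widetilde\E_{k+l}$. Consequently
$\E'\subseteq\iota(L)=\iota(L)'\subseteq\E'$.
\end{proof}

\section{The normal form of an admissible pair}\label{sec:normal}
\subsection{Gradings and automorphisms}
Let $\g$ be in \eqref{eq:list}. Set $\deg\xi_i=1$ and $\deg x=d$, with $d$
taken from the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}cccccc@{}}
\toprule
$\g$ & $\bW(1,N)$ & $\bS(1,N)'$, $N\ge3$ & $\bS(1,2)'$ & $\bK(1,N)$
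& $\bE(1,6)$\\
\midrule
$d$ & $1$ & $1$ & $2$ & $2$ & $2$\\
$G$ & $\GL_N$ & $\GL_N$ & $\SO_4$ & $\OO_N$ & $\SO_6$\\
\bottomrule
\end{tabular}
\end{center}
This gives a grading $\g=\prod_{j\ge-d}\g_j$ with finite-dimensional
components. The subspaces $\g_{\ge j}=\prod_{i\ge j}\g_i$ define the
topology. The even elements of negative degree are the multiples of
$\dd_x\in\g_{-d}$. By Theorem~\ref{thm:FK}, $\ad\dd_x$ is surjective, so it
maps $\g_{j+d}$ onto $\g_j$.

\begin{theorem}[{\cite[Proposition~2.1, Theorem~3.4, and Section~4,
Table~1]{CK}}]\label{thm:CK}
Every continuous automorphism of $\g$ preserves each $\g_{\ge j}$. The
automorphisms that preserve the grading act faithfully on $\g_{-1}$. They
form the group $\C^\times\cdot G$, where $c\in\C^\times$ acts on $\g_j$ by
$c^j$ and the stabilizer $G$ of $\dd_x$ is given in the table.
\end{theorem}

Except for $\bS(1,2)'$, the group $G$ acts by linear substitutions of the
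$\xi_i$. Reflections are absent for $\bE(1,6)$ because they exchange the
two halves of $\Lambda^3\C^6$, only one of which occurs in $\g_1$.

\subsection{Linearization and straightening}
\begin{lemma}\label{lem:linear}
A continuous semisimple automorphism $\mu$ of $\g$ is conjugate to one
that preserves the grading.
\end{lemma}
\begin{proof}
Let $\theta$ be the derivation acting on $\g_j$ by $j$. Let $P_c$ be the
projections onto the eigenspaces of $\mu$, and put
$\theta'=\sum_cP_c\theta P_c$. This operator commutes with $\mu$. It is a
derivation, since for eigenvectors $u,v$ with eigenvalues $b,c$ we have
\[
 \theta'[u,v]=P_{bc}\bigl([\theta u,v]+[u,\theta v]\bigr)
 =[P_b\theta u,v]+[u,P_c\theta v].
\]
The $P_c$ are polynomials in $\mu$, so they preserve the filtration by
Theorem~\ref{thm:CK}. Thus $\theta'$ acts on $\g_{\ge j}/\g_{\ge j+1}$ by
$j$, and $\theta'-j$ is bijective on the complete space $\g_{\ge j+1}$.
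For each $v\in\g_j$ there is therefore a unique
$\phi(v)\in v+\g_{\ge j+1}$ with $\theta'\phi(v)=j\phi(v)$. By uniqueness,
$\phi$ is linear and preserves parity and brackets. It extends to a
continuous automorphism with $\theta'\phi=\phi\theta$. Hence
$\phi^{-1}\mu\phi$ commutes with $\theta$.
\end{proof}

\begin{lemma}\label{lem:straight}
Let $\mu\in G$ be semisimple, and let $y\in\g_{\ge0}$ be even and fixed by
$\mu$. Then $(\dd_x+y,\mu)$ is conjugate to $(\dd_x,\mu)$.
\end{lemma}
\begin{proof}
Suppose that $y\in\g_{\ge j}$ with $j\ge0$, and let $y_j$ be its component
of degree $j$. Choose an even $u\in\g_{j+d}$ with $[\dd_x,u]=y_j$. After
projecting to the fixed space of $\mu$, we may assume $\mu u=u$. As $u$
has positive degree, $e^{\ad u}$ is a continuous automorphism. It commutes
with $\mu$, and
\[
 e^{\ad u}(\dd_x+y)\equiv\dd_x+y+[u,\dd_x]\equiv\dd_x\pmod{\g_{\ge j+1}}.
\]
Repeat this for $j=0,1,2,\dots$. The degrees of the elements $u$ tend to
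infinity, so the product of the automorphisms converges to a continuous
automorphism with the required property.
\end{proof}

\begin{theorem}\label{thm:normal}
Every admissible pair is conjugate to $(\dd_x,\mu)$ for some semisimple
$\mu\in G$.
\end{theorem}
\begin{proof}
Let $(D,\mu)$ be admissible. By Lemma~\ref{lem:linear} we may assume that
$\mu$ preserves the grading. Suppose that $D\in\g_{\ge0}$. Then $\ad D$
induces a surjective, hence injective, operator on each finite-dimensional
space $\g/\g_{\ge j}$. Since $[D,D]=0$, this forces $D=0$, which is absurd.

Thus $D=c\,\dd_x+y$ with $c\ne0$ and $y\in\g_{\ge0}$. Both terms are fixed
by $\mu$, so $\mu\in G$. Conjugation by the factor $\C^\times$ in
Theorem~\ref{thm:CK} leaves $\mu$ unchanged and makes $c=1$. Now apply
Lemma~\ref{lem:straight}.
\end{proof}

\section{The Witt and special families}\label{sec:WS}
\begin{theorem}\label{thm:WS}
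Let $\mu\in G$ be semisimple, and put $\E=\E(\g;\dd_x,\mu)$.
\begin{enumerate}
\item If $\g=\bW(1,N)$, then $\E\simeq W(1,N)$.
\item If $\g=\bS(1,N)'$ and $\E'=\E$, then $\E\simeq S'_B(1,N)$ for some
$B\in\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
The diagonal substitutions $\xi_i\mapsto c_i\xi_i$ form a maximal torus of
the connected group $G$. For $\bS(1,2)'$ this holds because they form a
two-dimensional torus in $\SO_4$. After conjugating in $G$, we may assume
that $\mu$ is induced by $\xi_i\mapsto\ee(b_i)\xi_i$, with $b_i\in\C$. Put
\[
 t=e^x,\qquad \eta_i=e^{b_ix}\xi_i.
\]
The functions $f\in\mathcal O$ with $\dd_xf=kf$ and $\mu f=\ee(k)f$ are
spanned by the $e^{kx}\prod_{i\in I}\xi_i$ with $k\in\sum_{i\in I}b_i+\Z$.
As $k$ varies, they span the subalgebra
$R=\C[t,t^{-1}]\otimes\Lambda(\eta_1,\dots,\eta_N)$ of $\mathcal O$.

The functions $t-1,\eta_1,\dots,\eta_N$ are formal coordinates. The
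corresponding fields
\[
 \dd_t=e^{-x}\Bigl(\dd_x-\sum_ib_i\xi_i\dd_{\xi_i}\Bigr),\qquad
 \dd_{\eta_i}=e^{-b_ix}\dd_{\xi_i}
\]
form an $\mathcal O$-basis of $\bW(1,N)$ and satisfy the two eigenvalue
equations with $k=-1$ and $k=-b_i$. A vector field therefore lies in
$\E(\bW(1,N);\dd_x,\mu)$ exactly when its coefficients in this basis lie in
$R$. So this eigenvector algebra is $\Der R=W(1,N)$, which proves (1).

For (2), put $B=\sum_ib_i-1$. The divergences in the two coordinate
systems are related by
\[
 \diver_{x,\xi}X=\diver_{t,\eta}X+Bt^{-1}X(t).
\]
Indeed, both satisfy $\diver(fX)=f\diver X+(-1)^{p(f)p(X)}X(f)$, so their
difference is $\mathcal O$-linear, and the formula is immediate for
$X=\dd_t$ and $X=\dd_{\eta_i}$. Hence $\Der R\cap\bS(1,N)=\mathfrak S_B$.
Since $\E=\Der R\cap\bS(1,N)'$, we obtain
$\mathfrak S_B'\subseteq\E\subseteq\mathfrak S_B$. If $\E'=\E$, the second
inclusion gives $\E\subseteq\mathfrak S_B'$.
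\end{proof}

\section{The contact and Cheng--Kac families}\label{sec:K}
\subsection{Coefficient algebras as eigenvector algebras}
Let $M=K_N$ with $N\ge1$, including $N=4$, or let $M=CK_6$ and $N=6$. Put
$\g=\A(M)$. We recall the standard presentation of $M$; see
\cite[Section~3.2]{FK} or \cite[Appendix]{Billig}. One has
\[
 M=\C[\dd]\otimes A,\qquad A=\bigoplus_{\Delta\in\frac12\Z}A_\Delta,
\]
where $A_\Delta$ has parity $2\Delta\bmod2$. For $K_N$,
$A_{2-n/2}=\Lambda^n\C^N$. For $CK_6$ the same holds when $n\le2$, the
space $A_{1/2}$ is one half of $\Lambda^3\C^6$, and there are no other
components. The line $A_2$ contains an element $\ell$ with
$\ell_{(0)}=\dd$ and $\ell_{(1)}a=\Delta a$ for $a\in A_\Delta$.

The group $G$ acts on $M$ and on $\g$ through its natural action on $A$.
The adjoint action of $A_1\otimes1\simeq\mathfrak{so}_N$, a subalgebra of
$\g_0$, is the differential of this action. The element
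$\varepsilon=-1\in G$ acts on $A_\Delta$ by $(-1)^{2\Delta}$. Finally,
$\dd_x=-\ell\otimes1$, and $H=-\ell\otimes x$ is a $G$-invariant element
of $\g_0$.

\begin{lemma}\label{lem:realize}
For semisimple $\tau\in G$, we have
$\Alg(M,\tau)\simeq\E(\g;\dd_x+H,\varepsilon\tau)$.
\end{lemma}
\begin{proof}
By \eqref{eq:alg} and \eqref{eq:ann}, the rule
$a[m]\mapsto a\otimes(1+x)^m$ defines a homomorphism $\Alg(M,\tau)\to\g$.
The modes of a $\tau$-eigenbasis of $A$ span the source and have linearly
independent images, so the homomorphism is injective. For $a\in A_\Delta$,
formula \eqref{eq:ann} gives
\[
 [\dd_x+H,a\otimes g]=a\otimes\bigl((1+x)g'+(1-\Delta)g\bigr).
\]
The eigenvectors in $A_\Delta\otimes\C[[x]]$ with eigenvalue $k$ are
therefore the elements $a\otimes(1+x)^m$ with $m=k+\Delta-1$. Since
$\ee(k)=(-1)^{2\Delta}\ee(m)$, the condition $\varepsilon\tau a=\ee(k)a$
is equivalent to $\tau a=\ee(m)a$.
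\end{proof}

\begin{theorem}\label{thm:K}
Let $\mu\in G$ be semisimple, and define $\epsilon\in\{0,1\}$ by
$\det(\varepsilon\mu)=(-1)^\epsilon$. Then
$\E(\g;\dd_x,\mu)\simeq\Alg(M,\rho_\epsilon)$. For $M=CK_6$ one always has
$\epsilon=0$.
\end{theorem}
\begin{proof}
The eigenspaces of the orthogonal map $\varepsilon\mu$ with eigenvalues
$c$ and $c^{-1}$ are dual to each other. So $\C^N$ is the orthogonal sum
of the fixed space, of hyperbolic planes on which
$\varepsilon\mu=\diag(c,c^{-1})$ in an isotropic basis, and, exactly when
$\epsilon=1$, of one nonisotropic line on which $\varepsilon\mu=-1$. All
reflections are conjugate in $\OO_N(\C)$, so we may assume that $\rho_1$
is the reflection in this line. Define $h\in\mathfrak{so}_N$ to be
$\diag(q,-q)$ on each plane, where $\ee(q)=c$, and zero on the other
summands. Then $h$ commutes with $\mu$ and $\rho_\epsilon$, and
$\mu\,e^{2\pi ih}=\varepsilon\rho_\epsilon$.

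Regard $h$ as an element of $\g_0$. Then $\g$ is a finite direct sum of
eigenspaces of $\ad h$, each stable under $\ad\dd_x$ and $\mu$. On the
eigenspace with eigenvalue $q$, the equations $[\dd_x,v]=kv$ and
$\mu v=\ee(k)v$ are equivalent to $[\dd_x-h,v]=(k-q)v$ and
$\varepsilon\rho_\epsilon v=\ee(k-q)v$. Hence, as subalgebras of $\g$,
\begin{equation}\label{eq:flow}
 \E(\g;\dd_x,\mu)=\E(\g;\dd_x-h,\varepsilon\rho_\epsilon).
\end{equation}
By Lemma~\ref{lem:straight}, both $(\dd_x-h,\varepsilon\rho_\epsilon)$ and
$(\dd_x+H,\varepsilon\rho_\epsilon)$ are conjugate to
$(\dd_x,\varepsilon\rho_\epsilon)$. Lemma~\ref{lem:realize} finishes the
proof. For $CK_6$, the element $\varepsilon\mu$ lies in $\SO_6$.
\end{proof}

\subsection{The derived algebra in rank four}
\begin{lemma}\label{lem:four}
The natural map $\Alg(K_4',\rho_\epsilon)\to\Alg(K_4,\rho_\epsilon)$ has
central kernel, and its image is $\Alg(K_4,\rho_\epsilon)'$.
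\end{lemma}
\begin{proof}
By \eqref{eq:alg}, the image contains all brackets. Conversely, fix
eigenvectors $a,b\in K_4$ and the sum $m+n$ in \eqref{eq:alg}, and let $m$
run through its coset. The functions $m\mapsto\binom mj$ are linearly
independent, so each $(a_{(j)}b)[m+n-j]$ lies in the derived algebra.
These elements span the image.

Take $\rho_1$ to change the sign of $\xi_4$, and put
$\nu=\xi_1\xi_2\xi_3\xi_4$. The monomials of degree at most three form a
$\C[\dd]$-basis of $K_4$ together with $\nu$, and a basis of $K_4'$
together with $\dd\nu$ \cite[Example~3.9]{FK}. The modes of these bases
span the two coefficient algebras, and those in
$\Alg(K_4,\rho_\epsilon)$ are linearly independent by the proof of
Lemma~\ref{lem:realize}. As $(\dd\nu)[m]$ maps to $-m\,\nu[m-1]$, the
kernel is spanned by $(\dd\nu)[0]$ if that mode is defined, and is zero
otherwise. This mode is central because $(\dd\nu)_{(0)}=0$.
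\end{proof}

\section{Completion of the proof}\label{sec:end}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:embed} and~\ref{thm:normal} give an algebra $\g$ in
\eqref{eq:list} and a semisimple $\mu\in G$ such that $L\simeq\E'$, where
$\E=\E(\g;\dd_x,\mu)$. If $\g\ne\bK(1,4)$, then $L\simeq\E$, so $\E$ is
perfect and centerless. These cases are settled by the table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
$\g$ & $L$ & Reference\\
\midrule
$\bW(1,N)$ & $W(1,N)$ & Theorem~\ref{thm:WS}(1)\\
$\bS(1,N)'$ & $S'_B(1,N)$ & Theorem~\ref{thm:WS}(2)\\
$\bK(1,N)$, $N\ne4$ & $\Alg(K_N,\rho_\epsilon)=\mathfrak K_N^\epsilon$
 & Theorem~\ref{thm:K}\\
$\bE(1,6)$ & $\Alg(CK_6,\id)=CK(6)$ & Theorem~\ref{thm:K}\\
\bottomrule
\end{tabular}
\end{center}
If $\g=\bK(1,4)$, Theorem~\ref{thm:K} gives
$L\simeq\Alg(K_4,\rho_\epsilon)'$. By Lemma~\ref{lem:four}, $L$ is the
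quotient of $\Alg(K_4',\rho_\epsilon)$ by a central ideal. Since $Z(L)=0$,
this ideal is the whole center, and $L\simeq\mathfrak K_4^\epsilon$.
\end{proof}

\begin{remark}
The elements $L_n$ with $n\ne0$ enter only through
Theorem~\ref{thm:billig}. The conclusion of Theorem~\ref{thm:main}
therefore holds for every nonabelian simple Lie superalgebra that has an
even element $L_0$ with the spectral properties of
Definition~\ref{def:sca} and is spanned by the modes of finitely many
pairwise local fields of definite parity.
\end{remark}

\end{document}
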